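\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Xh}{\widehat X}
\newcommand{\pih}{\widehat\pi}
\newcommand{\pit}{\widetilde\pi}
\newcommand{\hh}{\widehat h}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}

\title{\bf Hook lengths and small resolutions of\\ $\Lambda$-minuscule Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
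\maketitle

\begin{abstract}
Perrin proved that the relative minimal models of a Schubert variety in a minuscule flag variety are $IH$-small. We consider all $\Lambda$-minuscule and $\Lambda$-cominuscule Schubert varieties of symmetrizable Kac--Moody groups. We describe their relative minimal models and their $\QQ$-factorializations, and we show that such a model is $IH$-small if and only if explicit inequalities between hook lengths hold. This classifies the $IH$-small resolutions of these varieties, projective or not. It also gives a proof of Perrin's theorem without case analysis, shows that its conclusion can fail for $\Lambda$-minuscule elements, and implies that relative minimal models of Schubert varieties in cominuscule flag varieties are semismall.
\end{abstract}

\section*{Introduction}

The fibers of an $IH$-small resolution compute the local intersection cohomology of its target. For a Schubert variety they therefore compute Kazhdan--Lusztig polynomials, and one would like to know when such a resolution exists. A.~Zelevinsky \cite{Ze} found one for every Schubert variety of a Grassmannian. P.~Sankaran and P.~Vanchinathan \cite{SV} found both examples and obstructions in maximal isotropic Grassmannians.

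N.~Perrin \cite{Pe} settled the question in minuscule flag varieties. To each ordering of the peaks of a quiver he attached a tower of Schubert varieties. He showed that the orderings by increasing height give all the relative minimal models, and proved type by type that these models are $IH$-small. B.~Schmidt \cite{Sc} then classified the projective $\QQ$-factorializations and $IH$-small resolutions in minuscule and cominuscule flag varieties, in any characteristic. Perrin's towers are studied further in \cite{BK}, and other families of small resolutions are constructed in \cite{La}.

In this article the hypothesis bears on the Weyl group element $w$, and no longer on the flag variety. We take any symmetrizable Kac--Moody group over $\mathbb C$ and assume that $w$ is $\Lambda$-minuscule for a dominant weight, in the sense of D.~Peterson, or $\Lambda$-cominuscule (Definition \ref{def-min}). Such elements occur in every type. The quiver $Q$ of $w$ is, up to reversing the order, one of the $d$-complete posets of R.~Proctor \cite{Pr,St}. Each vertex $k$ thus has a \emph{hook length} $h(k)$, which is the classical one for Young diagrams, shifted Young diagrams and rooted trees.

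Suitable partitions of $Q$ into \emph{pieces} define towers $\pih:\Xh\to X(w)$. Orderings of the peaks, that is of the maximal vertices, give such partitions (Construction \ref{ordering}).

\begin{theo}\label{A}
Let $X(w)$ be $\Lambda$-minuscule or $\Lambda$-cominuscule.

{\rm(i)} The $\QQ$-factorializations of $X(w)$, not assumed projective, are the towers given by the orderings of the peaks.

{\rm(ii)} In the $\Lambda$-minuscule case, the relative minimal models are given by the orderings of the peaks by weakly increasing height.

{\rm(iii)} In the $\Lambda$-cominuscule case, they are given by the neat orderings of an explicit set of vertices containing the peaks (Definition \ref{neat}).
\end{theo}

These minimal models are not always $IH$-small. To measure how far they are from it, define for a proper birational morphism $\pi:Y\to X$
$$\varrho(\pi)=\max_{V}\ \frac{\codim_X\pi(V)}{\codim_YV},$$
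where $V$ runs over the irreducible closed subvarieties of $Y$ other than $Y$. The morphism is $IH$-small if and only if $\varrho(\pi)<2$, and semismall if and only if $\varrho(\pi)\le2$. Our main result computes this number. Let $\hh(k)$ be the hook length of $k$ inside its own piece.

\begin{theo}\label{B}
For every tower $\pih:\Xh\to X(w)$, and in particular for every relative minimal model and every $\QQ$-factorialization, we have
$$\varrho(\pih)=\max_{k\in Q}\ \frac{h(k)}{\hh(k)}.$$
Hence $\pih$ is $IH$-small if and only if $h(k)<2\hh(k)$ for all $k$.
\end{theo}

Let $d(k)$ be the largest number of vertices in a chain of $Q$ with least element $k$.

\begin{theo}\label{C}
A $\Lambda$-minuscule or $\Lambda$-cominuscule Schubert variety has an $IH$-small resolution if and only if

{\rm(a)} $h(k)<2d(k)$ for all $k\in Q$, and

{\rm(b)} some ordering of the peaks by weakly increasing height gives a smooth tower.

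\noindent The $IH$-small resolutions are then exactly the smooth towers of {\rm(b)}. In particular they are all projective.
\end{theo}

Smoothness can be read on the quiver (Propositions \ref{smooth} and \ref{unfold}). In the symmetric case we also compute the dimension of every fiber of these resolutions (Proposition \ref{fibers}).

Condition (a) has no counterpart in \cite{Pe,Sc}, because it always holds in a minuscule or cominuscule flag variety. We deduce this from Dilworth's theorem. Thus we recover Perrin's theorem, which is part (i) below, and we obtain its cominuscule analogue.

\begin{theo}\label{D}
Let $G$ be simple of finite type, and let $\pih$ be a relative minimal model of a Schubert variety in $G/P$.

{\rm(i)} If $G/P$ is minuscule, then $\pih$ is $IH$-small.

{\rm(ii)} If $G/P$ is cominuscule, then $\pih$ is semismall.
\end{theo}

The two-dimensional quadric cone shows that (ii) is optimal. For general $\Lambda$-minuscule elements, the conclusion of (i) already fails in type $D_4$, and $\varrho$ is unbounded on minimal models. In type $E_{10}$ there is a Schubert variety whose unique minimal model is not $IH$-small, although another $\QQ$-factorialization is. We do not treat arbitrary Schubert varieties, and Remark \ref{limit} shows that the criterion does not extend to them.

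Sections 1 to 3 fix the notation and recall standard facts. Section 4 contains the combinatorics, whose key point is that codimensions of cells are sums of hook lengths. The towers are built in Section 5. We prove Theorem \ref{A} in Section 6 and the other theorems in Section 7.

\section{Notations}

Let $G$ be the minimal complex Kac--Moody group of a symmetrizable generalized Cartan matrix; our reference is \cite{Ku}. Let $B=TU$ be the standard Borel subgroup and $W$ the Weyl group. For a simple root $\al$, we denote by $s_\al$ the reflection, by $P_\al$ the minimal parabolic subgroup, by $\varpi_\al$ the fundamental weight and by $o_\al\in\p(V(\varpi_\al))$ the highest weight line. Put $\rho=\sum\varpi_\al$. We fix an invariant form such that the $(\al,\al)$ are positive rational numbers. If the Cartan matrix is symmetric, we speak of the \emph{symmetric case} and take $(\al,\al)=2$.

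Let $\la$ be a dominant rational weight and $P\supset B$ the parabolic subgroup whose Weyl group $W_P$ is the stabilizer of $\la$. Let $W^P$ be the set of minimal coset representatives. The $T$-fixed points $e_\nu$ and the cells $C(\nu)=Be_\nu$ of $G/P$ are indexed by $\nu\in W\la$. For $w\in W^P$, the Schubert variety $X(w)=\overline{C(w\la)}$ is normal and projective of dimension $l(w)$. We have
\begin{equation}\label{BN}
Bs_\al B\cdot C(\nu)=\begin{cases}C(s_\al\nu)&\text{if }\sca{\nu}{\al^\vee}\ge0,\\ C(s_\al\nu)\cup C(\nu)&\text{otherwise.}\end{cases}
\end{equation}
We use Deodhar's lemma in the following form: if $y\in W^P$, $\al$ is simple and $\sca{y\la}{\al^\vee}=0$, then $y^{-1}\al$ is a simple root.

Let $\pi:Y\to X$ be a proper birational morphism of normal varieties. It is \emph{$IH$-small} if for all $i>0$ the locus where the fibers have dimension $i$ has codimension $>2i$. It is \emph{semismall} if this codimension is $\geq 2i$. The general fiber of $V\to\pi(V)$ has dimension $\codim\pi(V)-\codim V$, so these conditions mean $\varrho(\pi)<2$ and $\varrho(\pi)\le2$. We call $\pi$ a \emph{$\QQ$-factorialization} if $Y$ is $\QQ$-factorial and no divisor is contracted. We call it a \emph{relative minimal model} if it is projective, $Y$ is $\QQ$-factorial and terminal, and $K_Y$ is $\pi$-nef.

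Suppose that $X=X(w)$ and that $\pi$ is $B$-equivariant. If $\pi(V)$ meets a cell $C$ in a dense subset, of codimension $c$ in $C$, then $\codim V\ge\codim\pi^{-1}(C)+c$. It follows that
\begin{equation}\label{rho}
\varrho(\pi)=\max_C\ \frac{\codim C}{\codim\pi^{-1}(C)},
\end{equation}
where $C$ runs over the cells of $X(w)$ other than the open one.

\section{$\Lambda$-minuscule and $\Lambda$-cominuscule Schubert varieties}

We treat two cases at once. For a simple root $\al$, put $\ell_\al=1$ in the \emph{minuscule case} and $\ell_\al=2/(\al,\al)$ in the \emph{cominuscule case}. Set
$$\delta_\al(\nu)=\sca{\nu}{\al^\vee}/\ell_\al,\qquad\text{so that}\qquad s_\al\nu=\nu-\delta_\al(\nu)\,\ell_\al\al .$$
In the cominuscule case $\delta_\al(\nu)=(\nu,\al)$. The integers $\delta_\al(\ell_{\al'}\al')$ form the Cartan matrix in the first case and its transpose in the second.

\begin{defi}\label{def-min}
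Let $\la$ be a weight such that all $\delta_\al(\la)$ are nonnegative integers. An element $w$, or its Schubert variety $X(w)\subset G/P$, is \emph{$\Lambda$-minuscule} (resp.\ \emph{$\Lambda$-cominuscule}) of weight $\la$ if $w$ has a reduced word $s_{\al_1}\cdots s_{\al_r}$ with
$$\delta_{\al_k}(s_{\al_{k+1}}\cdots s_{\al_r}\la)=1\qquad\text{for all }k\in[1,r].$$
\end{defi}

Transposing the Cartan matrix exchanges the two notions, and they coincide in the symmetric case. They include all Schubert varieties of minuscule (resp.\ cominuscule) flag varieties. Such an element lies in $W^P$. By \cite[Prop.~2.1]{St}, all its reduced words satisfy the above condition, and any two of them differ by commutations.

From now on $w\neq1$ is such an element. We write $s_k,\ell_k,\delta_k$ for $s_{\al_k},\ell_{\al_k},\delta_{\al_k}$, and we put
$$\beta_k=s_1\cdots s_{k-1}\al_k,\qquad\gamma_k=s_r\cdots s_{k+1}\al_k=-w^{-1}\beta_k .$$

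\section{The quiver and the Bott--Samelson variety}

In this section we recall the description of the cells of $X(w)$, due to Proctor and Stembridge, and two formulas on Bott--Samelson varieties.

\subsection{Ideals and cells}

We use the quiver of \cite{Pe} only as a coloured poset, and we reverse its order as in \cite{Sc}. Thus $Q=[1,r]$, the vertex $k$ has \emph{colour} $\al_k$, and the order is generated by the relations $j\succ k$ for $j<k$ and $(\al_j,\al_k)\neq0$. The reduced words of $w$ correspond to the linear extensions of $Q$. The roots $\beta_k$ and $\gamma_k$ depend only on the vertex $k$. The \emph{height} of $k$ is the largest number of vertices in a chain with greatest element $k$.

An \emph{ideal} is a subset $J\subset Q$ closed under going down. It is the final segment of some reduced word. The product $w_J$ of this segment satisfies Definition \ref{def-min} and has quiver $J$. We put
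$$\la_J=w_J\la=\la-\sum_{k\in J}\ell_k\al_k,\qquad C_J=C(\la_J).$$
The weight $\la_J$ determines $J$, because the vertices of a given colour form a chain.

\begin{lemm}\label{toggle}
Let $J$ be an ideal and $\al$ a simple root.

{\rm(i)} We have $\delta_\al(\la_J)\ge-1$, with equality if and only if some maximal vertex of $J$ has colour $\al$.

{\rm(ii)} Suppose that $Q\setminus J$ has vertices of colour $\al$, and let $k$ be the least of them. Then $\delta_\al(\la_J)\le1$, with equality if and only if $k$ is minimal in $Q\setminus J$.
\end{lemm}

\begin{proof}
(i) If $\delta_\al(\la_J)<0$, then some reduced word of $w_J$ begins with $s_\al$. This means that a maximal vertex of $J$ has colour $\al$, and in that case $\delta_\al(\la_J)=-1$.

(ii) Let $J'=J\cup\{j:j\prec k\}$. Then $1=\delta_\al(\la_{J'})=\delta_\al(\la_J)+\sum_{j\in J'\setminus J}|\delta_\al(\ell_j\al_j)|$. If $J'\neq J$, a maximal vertex of $J'\setminus J$ is covered by $k$, so the sum is positive.
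\end{proof}

A \emph{path} is a sequence of weights $(\nu_0,\dots,\nu_r)$ with $\nu_r=\la$ and $\nu_{k-1}\in\{\nu_k,s_k\nu_k\}$. We say that it \emph{ends} at $\nu_0$. This is a variant of Deodhar's subexpressions \cite{Deo}. By the lemma and descending induction, every path satisfies
\begin{equation}\label{path}
\nu_k=\la_{J_k}\ \text{ for an ideal }J_k\subset[k+1,r],\qquad\delta_k(\nu_k)\in\{-1,0,1\}.
\end{equation}
By \eqref{BN}, the cells of $X(w)$ are therefore the $C_J$. The cell $C_J$ has dimension $|J|$, and the Schubert divisors correspond to the peaks.

\subsection{Divisors on the Bott--Samelson variety}

Let $Z=Z(w)=P_{\al_1}\times^B\cdots\times^BP_{\al_r}/B$. It is a resolution of $X(w)$. The divisors $Z_k=\{[g_1,\dots,g_r]:g_k\in B\}$ have normal crossings and form a basis of the Picard group. For $K\subset Q$ we put $Z_K=\bigcap_{k\in K}Z_k$, and we let $Z_K^\circ$ be the set of points of $Z_K$ lying on no other $Z_k$.

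For $m\in Q$ let $x_m:Z\to\p(V(\varpi_{\al_m}))$ be the morphism given by $g_1\cdots g_mo_{\al_m}$, and let $L_m=x_m^*\mathcal O(1)$. Commuting two letters of the word changes none of these data. The morphism $Z\to X(w)$ contracts $Z_k$ unless $k$ is a peak.

We recall two formulas (see \cite{Dem} and \cite[Ch.~VIII]{Ku}). If $\eta$ is a dominant weight with highest weight line $o_\eta$, the pull-back of $\mathcal O(1)$ by the map $g_1\cdots g_ao_\eta$ has class
\begin{equation}\label{chev}
\sum_{k\le a}\sca{s_{k+1}\cdots s_a\eta}{\al_k^\vee}Z_k .
\end{equation}
The anticanonical class is
\begin{equation}\label{KZ}
-K_Z=\sum_{k\in Q}\bigl(1+\sca{\rho}{\gamma_k^\vee}\bigr)Z_k .
\end{equation}

\section{Combinatorics of the quiver}

In this section we study the ideals along which $Q$ will be cut, then heights, hooks and holes.

\subsection{Admissible ideals}

A \emph{head} is a vertex that is the greatest of its colour. Every peak is a head. An ideal is \emph{admissible} if its maximal vertices are heads. For $F\subset Q$ put $\eta(F)=\sum_{m\in\min F}\ell_m\varpi_{\al_m}$.

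\begin{lemm}\label{adm}
Let $I$ be an admissible ideal and $F=Q\setminus I$. For every colour $\al$ of $F$ we have $\delta_\al(\la_I)=\delta_\al(\eta(F))\in\{0,1\}$. The element $ww_I^{-1}$ satisfies Definition \ref{def-min} with weight $\eta(F)$ and has quiver $F$. Moreover
\begin{equation}\label{nef}
\sum_{k\in F}\ell_kZ_k=\sum_{m\in\min F}\ell_mL_m\qquad\text{in }{\rm Pic}(Z)\otimes\QQ.
\end{equation}
\end{lemm}

\begin{proof}
The head of colour $\al$ lies in $F$, so no maximal vertex of $I$ has colour $\al$. Lemma \ref{toggle} gives the first assertion, which implies the second. The third follows from \eqref{chev}, applied to a word beginning with $F$.
\end{proof}

Taking $I=\emptyset$, we see that $\la$ and $\eta(Q)$ agree on the coroots of the colours of $Q$. Replacing $\la$ by $\eta(Q)$ therefore does not change $X(w)$, which is the image of $Z$ under $(x_m)_{m\in\min Q}$.

\subsection{Heights and the canonical divisor}

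\begin{lemm}\label{height}
In the cominuscule case, if $j$ covers $k$, then $\gamma_j-\gamma_k$ is a simple root. In particular, in the symmetric case, $k$ has height $\hgt\gamma_k$ and the height increases by one along each cover.
\end{lemm}

\begin{proof}
Choose a word in which $j$ immediately precedes $k$. Let $J$ be the set of letters after $k$, let $y=w_J$, and put $c=-\sca{\al_j}{\al_k^\vee}\geq 1$. Then $\gamma_j=y^{-1}\al_j+c\gamma_k$ and $\delta_j(\la_J)=1-c$, so $c\le2$.

If $c=1$, then $y^{-1}\al_j$ is simple by Deodhar's lemma. If $c=2$, then $J$ has a maximal vertex $j'$ of colour $\al_j$. This vertex is covered by $k$, and $y^{-1}\al_j=-\gamma_{j'}$. Hence $\gamma_j-\gamma_k=\gamma_k-\gamma_{j'}$, and we conclude by induction on the height.
\end{proof}

In the cominuscule case, \eqref{KZ} becomes
\begin{equation}\label{tau}
-K_Z=\sum_{k}\tau(k)\,\ell_kZ_k,\qquad\text{where}\quad\tau(k)=(\rho,\gamma_k)+\tfrac12(\al_k,\al_k).
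\end{equation}
By the lemma, $\tau$ is strictly increasing on the vertices of a given colour. In the symmetric case $\tau$ is the height plus one.

\subsection{Hooks}

In this subsection we are in the symmetric case, so that $(w\la,\beta_k)=-1$ for all $k$. The colours of $Q$ form a simply laced diagram: given two of them, apply Definition \ref{def-min} to the earlier of their last occurrences. The \emph{hook length} of $k$ is
$$h(k)=\hgt\beta_k .$$
It equals Proctor's hook length, which depends only on the poset $Q$; see \cite[\S2]{NO}.

Given a path, write $\nu_{k-1}=s_k\nu_k+\ep_k\al_k$. Thus $\ep_k=0$ if $\nu_{k-1}=s_k\nu_k$, and $\ep_k=\delta_k(\nu_k)$ if $\nu_{k-1}=\nu_k$. Iterating, we get
\begin{equation}\label{tele}
\nu_0=s_1\cdots s_a\nu_a+\sum_{k\le a}\ep_k\beta_k\qquad(0\le a\le r).
\end{equation}
We have $\codim C_J=\hgt(\la_J-w\la)$. So a path ending at $\la_J$ gives
\begin{equation}\label{sumhook}
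\codim C_J=\sum_k\ep_kh(k).
\end{equation}

The \emph{greedy path} of an ideal $J$ is defined as follows. Put $J_0=J$. If a maximal vertex of $J_{k-1}$ has colour $\al_k$, remove it to get $J_k$; otherwise put $J_k=J_{k-1}$. By induction $J_k\subset[k+1,r]$, so the weights $\nu_k=\la_{J_k}$ form a path. Lemma \ref{toggle} shows that $\delta_k(\nu_k)\in\{0,1\}$, hence $\ep_k\in\{0,1\}$. We put
$$K(J)=\{k:\ep_k=1\}.$$

\begin{prop}\label{key}
{\rm(i)} If the image of $Z_K^\circ$ meets $C_J$, then there is a path ending at $\la_J$ with $\ep_k\le1$ for $k\in K$ and $\ep_k\le0$ for $k\notin K$. In particular $\codim C_J\le\sum_{k\in K}h(k)$.

{\rm(ii)} The image of $Z^\circ_{K(J)}$ is $C_J$, and $\codim C_J=\sum_{k\in K(J)}h(k)$.

{\rm(iii)} For every vertex $k$ there is an ideal $J$ with $K(J)=\{k\}$.
\end{prop}

\begin{proof}
(i) Let $[g_1,\dots,g_r]\in Z_K^\circ$ map to $C_J$. Define $\nu_k$ by $g_{k+1}\cdots g_re_\la\in C(\nu_k)$. By \eqref{BN} this is a path, and $\ep_k\le0$ for $k\notin K$. By \eqref{path} we always have $\ep_k\le1$. Now apply \eqref{sumhook}.

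(ii) Along the greedy path $\delta_k(\nu_k)\ge0$. By \eqref{BN}, it is the path of every point of $Z^\circ_{K(J)}$.

(iii) Omitting the letter $k$ gives a path ending at $s_{\beta_k}w\la=w\la+\beta_k$. This weight is $\la_J$ for some $J$, and \eqref{tele} gives $\beta_k=\sum_{j\in K(J)}\beta_j$. Pairing with $w\la$ gives $|K(J)|=1$, so $K(J)=\{k\}$.
\end{proof}

\begin{prop}\label{hookbound}
{\rm(i)} We have $h(k)\ge d(k)$ for all $k$.

{\rm(ii)} If $G$ is of finite type and $\la$ is a minuscule weight, then $h(k)\le2d(k)-1$ for all $k$.
\end{prop}

\begin{proof}
(i) It suffices to show that $h(k)>h(j)$ when $j$ covers $k$. Choose a word in which $j$ immediately precedes $k$, and let $y$ be the product of the letters before $j$. Then $\beta_k-\beta_j=y\al_k$. If this root were negative, some reduced word of $w$ would contain the factor $s_ks_js_k$. This is excluded by Definition \ref{def-min}.

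(ii) For $j<k$ put $b_j=s_{j+1}\cdots s_{k-1}\al_k$. Then $(\beta_j,\beta_k)=-(\al_j,b_j)$ and $b_{j-1}=b_j+(\beta_j,\beta_k)\al_j$. Hence
$$h(k)=1+\sum_{j<k}(\beta_j,\beta_k).$$
The greedy path of Proposition \ref{key}(iii) has $\nu_j=s_{j+1}\cdots s_r\la+b_j$ for $j<k$. So $1-(\beta_j,\beta_k)=\delta_j(\nu_j)\in\{0,1\}$, and $h(k)-1$ is the cardinality of
$$A=\{j<k:(\beta_j,\beta_k)=1\}.$$

Two incomparable vertices can be made consecutive in the word, so their roots $\beta$ are orthogonal. In particular all elements of $A$ lie above $k$. Suppose that $A$ contains three pairwise incomparable vertices $a,b,c$. Then
$$s_{\beta_a}s_{\beta_b}s_{\beta_c}\beta_k=\beta_k-\beta_a-\beta_b-\beta_c$$
is a root whose product with $w\la$ is $2$. This is impossible since $\la$ is minuscule. By Dilworth's theorem, $A$ is a union of two chains, and each has at most $d(k)-1$ elements.
\end{proof}

\subsection{Holes and smoothness}

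A \emph{hole} of $w$ is a colour $\al$ of $Q$ with $\delta_\al(w\la)>0$. If there is no hole, then $X(w)$ is stable under $P_\al$ for all colours $\al$. It is then homogeneous, hence smooth. For cominuscule flag varieties the converse is due to M.~Brion and P.~Polo \cite{BP}. We prove it in general with the $T$-stable curves of Carrell and Peterson \cite{Ca}.

\begin{prop}\label{smooth}
In the cominuscule case, $X(w)$ is smooth if and only if $w$ has no hole.
\end{prop}

\begin{proof}
The cell $C_J$ is a $T$-module whose weights are the inversions of $w_J$. These are pairwise non-proportional real roots, whose product with $\la_J$ is $-1$. So $X(w)$ has finitely many $T$-stable curves. Each one through a fixed point $e_\nu$ has as tangent weight a real root $\theta$ with $(\theta,\nu)=-1$, and joins $e_\nu$ to $e_{s_\theta\nu}$.

Assume that $X(w)$ is smooth, and let $\Theta_\nu$ be the set of tangent weights at $e_\nu$. For $\theta\in\Theta_\nu$, the fixed locus of the torus $(\ker\theta)^\circ$ is smooth and of positive dimension at $e_\nu$. It is therefore one of these curves near $e_\nu$. Thus all elements of $\Theta_\nu$ are real roots whose product with $\nu$ is $-1$.

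The tangent spaces of $X(w)$ at the two ends of this curve are isomorphic as $(\ker\theta)^\circ$-modules. So for $\theta'\in\Theta_\nu$, the set $\Theta_{s_\theta\nu}$ meets $\theta'+\QQ\theta$. The only point of this line whose product with $s_\theta\nu$ is $-1$ is $s_\theta\theta'$. Hence $\Theta_{s_\theta\nu}=s_\theta\Theta_\nu$.

We have $\Theta_{w\la}=\{\beta_1,\dots,\beta_r\}$. By induction on the number of factors, any product $x$ of reflections $s_{\beta_k}$ satisfies $e_{xw\la}\in X(w)$ and $\Theta_{xw\la}=x\Theta_{w\la}$. The $s_{\beta_k}$ generate the same group as the $s_k$. So $e_{s_kw\la}\in X(w)$ for all $k$, and there is no hole.
\end{proof}

\section{Towers of Schubert varieties}

In this section we extend the construction of \cite{Ze,SV,Pe}. Ideals generated by peaks are replaced by admissible ideals, which allows exceptional divisors.

\subsection{Construction}

Fix a chain of admissible ideals $Q=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_n=\emptyset$. Its \emph{pieces} are the sets $Q_j=I_{j-1}\setminus I_j$. We use a reduced word listing $Q_1,\dots,Q_n$ in this order, and write accordingly $w=w_1\cdots w_n$. By Lemma \ref{adm}, applied to $w_{I_{j-1}}$, the element $w_j$ satisfies Definition \ref{def-min} with weight $\eta(Q_j)$. Let $X(w_j)$ be its Schubert variety, with base point $o_j=(o_{\al_m})_{m\in\min Q_j}$.

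\begin{defi}
The \emph{tower} $\Xh$ of the chain is the image of $Z$ under $\pit=(x_m)_{m\in M}$, where $M=\bigcup_j\min Q_j$.
\end{defi}

Since $M\supset\min Q$, we have $B$-equivariant birational morphisms $\pit:Z\to\Xh$ and $\pih:\Xh\to X(w)$. Explicitly,
$$\Xh=\bigl\{(g_1o_1,\ g_1g_2o_2,\ \dots,\ g_1\cdots g_no_n):g_j\in\overline{Bw_jB}\bigr\}.$$
Let $\Xh_j$ be the tower of the chain $I_j\supset\dots\supset I_n$.

\begin{prop}\label{tower}
The projection $\Xh\to X(w_1)$ is a locally trivial fibration, whose fiber over $go_1$ is $g\Xh_1$ for any $g\in\overline{Bw_1B}$. Hence $\Xh$ is normal, and it is smooth if and only if all the $X(w_j)$ are smooth. The morphism $\pit$ contracts $Z_k$ unless $k$ is maximal in its piece.
\end{prop}

\begin{proof}
We claim that $P_\al$ stabilizes $\Xh_j$ whenever $\al$ is a colour of $Q\setminus I_j$ with $\delta_\al(\la_{I_j})=0$. We use descending induction on $j$, the case $j=n$ being trivial. Put $u=w_{j+1}$ and $\eta=\eta(Q_{j+1})$. Since $u\eta-\eta=\la_{I_j}-\la_{I_{j+1}}$, we have
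$$\delta_\al(u\eta)=\delta_\al(\eta)-\delta_\al(\la_{I_{j+1}}).$$
If $\al$ is a colour of $Q_{j+1}$, this vanishes by Lemma \ref{adm}. Otherwise the left side is $\ge0$, while $\delta_\al(\eta)=0$ and $\delta_\al(\la_{I_{j+1}})\ge0$ by Lemma \ref{adm}. So it vanishes again.

By Deodhar's lemma, $\al'=u^{-1}\al$ is simple. It is a colour of $Q\setminus I_{j+1}$, and it is orthogonal to $\eta$ and to $\la_{I_{j+1}}$. Thus $P_{\al'}$ fixes $o_{j+1}$ and stabilizes $\Xh_{j+1}$. The claim follows from $P_\al\overline{BuB}=\overline{BuB}P_{\al'}$.

Let $P'$ be the parabolic subgroup generated by the $P_\al$ for the colours $\al$ of $Q_1$, and let $R\subset P'$ be the stabilizer of $o_1$. By Lemma \ref{adm} and the claim, $R$ stabilizes $\Xh_1$. So $\Xh$ is the restriction to $X(w_1)$ of the bundle $P'\times^R\Xh_1\to P'/R$. This bundle is trivial over the translates of the big cell.

For the last assertion, let first $k\in Q_1$. Then $\pit(Z_k)$ is the inverse image of the image of the corresponding divisor of $Z(w_1)$. For $k\notin Q_1$ we use induction, because over the open cell of $X(w_1)$ the map $\pit$ is the product of this cell with $Z(w_{I_1})\to\Xh_1$.
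\end{proof}

\begin{cons}\label{ordering}
Let $E$ be a set of heads containing the peaks. Order it as $e_1,\dots,e_n$ in such a way that $e_i\succ e_j$ implies $i<j$. Let $I_j$ be the ideal generated by $e_{j+1},\dots,e_n$. Then $Q_j$ is the set of $k$ for which $e_j$ is the last element of $E$ that is $\succeq k$. Its greatest element is $e_j$. We denote the tower by $\Xh(e_1,\dots,e_n)$.
\end{cons}

\subsection{Reduction to the symmetric case}

The folding argument below follows \cite[\S5]{CP}, where it is applied to Schubert varieties.

\begin{prop}\label{unfold}
There are a symmetric Cartan matrix, a $\Lambda$-minuscule element $w^\circ$ for it, and an isomorphism of posets from $Q$ to the quiver $Q^\circ$ of $w^\circ$, with the following properties. Every admissible chain of $Q$ is admissible in $Q^\circ$, and the two towers satisfy $\varrho(\pih)=\varrho(\pih^\circ)$. In the minuscule case the morphisms $\pih$ and $\pih^\circ$ are isomorphic. In the cominuscule case, if $\Xh$ is smooth, then so is $\Xh^\circ$.
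\end{prop}

\begin{proof}
\emph{The minuscule case.} By \cite[Prop.~14.1.2]{Lu}, our Cartan matrix is obtained by folding a symmetric one along a diagram automorphism. This means that each simple root $\al$ corresponds to an orbit $O(\al)$ of pairwise orthogonal simple roots, and that $\sum_{a\in O(\al)}\sca{a'}{a^\vee}=\sca{\al'}{\al^\vee}$ for $a'\in O(\al')$. We mark with a tilde the objects attached to the symmetric matrix.

Summing the Chevalley generators over the orbits defines a morphism of derived Lie algebras. Through it, $s_\al$ acts as $\prod_{a\in O(\al)}s_a$, the group $U$ acts through $\widetilde U$, and $V(\varpi_\al)$ is the submodule of $V(\varpi_a)$ generated by $o_a$. For $x\in W$, the automorphism permutes the roots $x^{-1}a$ with $a\in O(\al)$ transitively, so they have the same sign. Hence:

\smallskip
$(*)$ If $\widetilde\eta$ is dominant integral with restriction $\eta$, the integers $\sca{x\widetilde\eta}{a^\vee}$ for $a\in O(\al)$ are all $\ge0$ or all $\le0$, and their sum is $\sca{x\eta}{\al^\vee}$.
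\smallskip

Choose a dominant integral $\widetilde\la$ restricting to $\la$. By $(*)$, the weight $s_{k+1}\cdots s_r\widetilde\la$ pairs to $1$ with one root $a_k\in O(\al_k)$ and to $0$ with the others. Commuting two letters does not affect the $a_k$. The element $w^\circ=s_{a_1}\cdots s_{a_r}$ is $\Lambda$-minuscule of weight $\widetilde\la$.

Every relation of $Q^\circ$ holds in $Q$. Conversely, let $j$ cover $k$ in $Q$. Make them consecutive and let $y$ be the product of the later letters. Then $\sca{y\la}{\al_j^\vee}\le0$, so $\sca{y\widetilde\la}{a_j^\vee}\le0$, whereas $\sca{y\widetilde\la-a_k}{a_j^\vee}=1$. Thus $(a_j,a_k)\ne0$. This proves that $Q=Q^\circ$ as posets. Heads of $Q$ are clearly heads of $Q^\circ$.

Let $F=Q\setminus I_j$, and let $u$ and $u^\circ$ be the corresponding initial factors of $w$ and $w^\circ$. The weight $\widetilde\eta(F)$ restricts to $\eta(F)$. Apply Lemma \ref{adm} in both groups and use $(*)$ letter by letter. We get $u\widetilde\eta(F)=u^\circ\widetilde\eta(F)$, hence $uo_{a_m}=u^\circ o_{a_m}$ for $m\in\min F$. So the point $\pit[s_1,\dots,s_r]$ lies in $\Xh^\circ$. Its $U$-orbit is dense in $\Xh$, so $\Xh\subset\Xh^\circ$. Both are irreducible of dimension $r$, so they are equal. The morphisms $\pih$ and $\pih^\circ$ are then the same projection.

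\emph{The cominuscule case.} Transpose the Cartan matrix. Then $w$ becomes $\Lambda$-minuscule, with the same Coxeter group, quiver and pieces, and the $w_j$ keep the same holes. If $\Xh$ is smooth, the $w_j$ have no hole, so the new tower is smooth. It remains to see that $\varrho$ is unchanged.

By Proposition \ref{tower}, $\Xh$ is the disjoint union of the bijective images of the varieties $Bv_1B\times^B\cdots\times^BBv_nB/B$, where $v_j$ is the product of an ideal of $Q_j$. Write such a variety as $B\sigma_1B\times^B\cdots\times^BB\sigma_NB/B$ with simple reflections $\sigma_i$. Stratify it by the elements $y_i\in W$ such that $g_1\cdots g_i\in By_iB$.

When $g_1,\dots,g_{i-1}$ are fixed, $g_iB$ runs over an affine line. If $y_{i-1}\sigma_i>y_{i-1}$, then $y_i=y_{i-1}\sigma_i$ on the whole line. Otherwise $y_i=y_{i-1}\sigma_i$ at one point and $y_i=y_{i-1}$ elsewhere. So the strata, their dimensions and their images $C(y_N\la)$ depend only on the Coxeter data. The same is then true of $\dim\pih^{-1}(C_J)$, and of $\varrho(\pih)$ by \eqref{rho}.
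\end{proof}

In all cases we define $h(k)$ as the hook length of $k$ in $Q^\circ$, and $\hh(k)$ as its hook length in its piece of $Q^\circ$. These are Proctor's hook lengths for the posets $Q$ and $Q_j$. Note also that the height increases by one along each cover of $Q$, by Lemma \ref{height}.

\section{Relative Mori theory}

In this section we prove Theorem \ref{A}. As in \cite{Sc}, the idea is that every divisor class is ample on some tower. Here this tower is given by a formula.

\subsection{Ample divisors}

On any birational model of $Z$ we write $D_k$ for the strict transform of $Z_k$. Let $E$ be a set of heads containing the peaks, and let $t:E\to\QQ$ be a function. Put
$$\bar t(k)=\min\{t(e):e\in E,\ e\succeq k\}\qquad(k\in Q).$$
The set $\{\bar t<c\}$ is the ideal generated by the $e\in E$ with $t(e)<c$, so it is admissible. Let $\Xh_t$ be the tower of the chain formed by these ideals. Its pieces are the level sets of $\bar t$. A maximal vertex $e$ of a piece lies in $E$ and satisfies $\bar t(e)=t(e)$. Adding a constant to $t$ does not change $\Xh_t$.

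Suppose that $t>0$. Then $\widetilde A_t=\sum_k\bar t(k)\ell_kZ_k$ is a combination with positive coefficients of the classes \eqref{nef} for $F=Q\setminus I_1,\dots,Q\setminus I_n$. So it is a combination with positive coefficients of all the $L_m$ with $m\in M$. Hence $\widetilde A_t=\pit^*A_t$, where $A_t=\pit_*\widetilde A_t$ is an ample $\QQ$-divisor on $\Xh_t$.

\begin{prop}\label{proj}
Let $Y\to X(w)$ be projective and birational, with $Y$ normal. Assume that every prime divisor of $Y$ is the strict transform of a divisor of $Z$, and that the $Z_k$ not contracted on $Y$ are those with $k\in E$. If the $\QQ$-divisor $A=\sum_{e\in E}t(e)\ell_eD_e$ is relatively ample on $Y$, then $Y\simeq\Xh_t$ over $X(w)$.
\end{prop}

\begin{proof}
By \eqref{nef} for $F=Q$, the class $\sum\ell_eD_e$ is the pull-back of an ample class of $X(w)$. Adding a constant to $t$, we may assume that $t>0$ and that $A$ is ample. For $N$ sufficiently divisible we have, inside the function field,
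$$H^0(Z,N\widetilde A_t)\subset H^0(Y,NA)\subset H^0(\Xh_t,NA_t)=H^0(Z,N\widetilde A_t).$$
The first inclusion holds because $\bar t\le t$ on $E$. The second holds because every prime divisor of $\Xh_t$ appears on $Y$, with the same coefficient in $A$ as in $A_t$. So $Y$ and $\Xh_t$ are the Proj of the same ring.
\end{proof}

Let $Y=\Xh(e_1,\dots,e_n)$. Its class group is generated by the $D_{e_j}$. By \eqref{nef}, each class $\sum_{k\in Q_j}\ell_kZ_k$ is pulled back from $Y$, and its push-forward is $\ell_{e_j}D_{e_j}$. Hence $Y$ is $\QQ$-factorial. In the cominuscule case, \eqref{tau} then gives
\begin{equation}\label{disc}
\pit^*K_Y=-\sum_j\tau(e_j)\sum_{k\in Q_j}\ell_kZ_k,\qquad
K_Z-\pit^*K_Y=\sum_j\sum_{k\in Q_j}\bigl(\tau(e_j)-\tau(k)\bigr)\ell_kZ_k .
\end{equation}

\subsection{Morphisms contracting no divisor}

\begin{theo}\label{qfact}
The normal varieties $Y$ with a proper birational morphism to $X(w)$ contracting no divisor are the towers of the chains of ideals generated by peaks. The $\QQ$-factorial ones are the towers of the orderings of the peaks.
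\end{theo}

\begin{proof}
These towers contract no divisor by Proposition \ref{tower}. For the converse let $E$ be the set of peaks. If $Y$ is projective, Proposition \ref{proj} applies. If $Y$ is also $\QQ$-factorial, we may choose $t$ injective, and $\Xh_t$ is the tower of the ordering by decreasing $t$. It remains to prove that $Y$ is always projective.

Cover $Y$ by affine open sets $\Omega$, each lying over the complement of an ample divisor $H$ of $X(w)$. The complement of $\Omega$ is the support of an effective divisor $D$. For large $N$ we have $D+NH\sim\sum t(e)\ell_eD_e$ with $t>0$. This class is ample on $\Xh_t$. So the complement of the support of $D+NH$ in $\Xh_t$ is a normal affine variety with the same prime divisors as $\Omega$. It is therefore $\Omega$.

The inverse image of $\Omega$ under $Z\to\Xh_t$ is open in $Z$ and proper over $\Omega$. These maps glue to a proper morphism from an open subset of $Z$ to $Y$. Since $Y$ is complete, we obtain a morphism $f:Z\to Y$.

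The variety $Z$ has a unique $B$-fixed point $z_0$, as it embeds in $(G/B)^r$. Choose $\Omega$ containing $f(z_0)$, and let $\pit:Z\to\Xh_t$ be the corresponding morphism. Then $f$ and $\pit$ agree near $z_0$. Let $\Gamma\subset Z$ be an irreducible curve. By Borel's theorem $z_0\in\overline{B\Gamma}$, so $f$ and $\pit$ agree on a dense subset of some translate $b\Gamma$. By the rigidity lemma, each of them contracts $\Gamma$ if and only if it contracts $b\Gamma$. So they contract the same curves. They have connected fibers and normal targets, hence $Y\simeq\Xh_t$.
\end{proof}

\subsection{Relative minimal models}

\begin{defi}\label{neat}
In the cominuscule case, let $E$ be the set of vertices $e$ such that $\tau(e)\ge\tau(k)$ for all $k\succeq e$. An ordering of $E$ as in Construction \ref{ordering} is \emph{neat} if $\tau(e_1)\le\dots\le\tau(e_n)$.
\end{defi}

The set $E$ contains the peaks. It consists of heads, because $\tau$ increases on each colour. Neat orderings exist, because $e\succ e'$ in $E$ implies $\tau(e)\le\tau(e')$. In the symmetric case $E$ is the set of peaks, and the neat orderings are those by weakly increasing height.

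\begin{theo}\label{minimal}
In the cominuscule case, the relative minimal models of $X(w)$ are the towers of the neat orderings.
\end{theo}

\begin{proof}
Let $Y$ be the tower of a neat ordering. The maximum of $\tau$ on $\{k':k'\succeq k\}$ is attained in $E$. Hence
\begin{equation}\label{max}
\tau(e_j)=\max_{k'\succeq k}\tau(k')\qquad\text{for }k\in Q_j .
\end{equation}
If $k\in Q_j$ and $k\ne e_j$, then $k\notin E$, so $\tau(k)<\tau(e_j)$. By \eqref{disc}, $Y$ is terminal. Moreover
$$\pit^*K_Y=-\tau(e_n)\sum_{k\in Q}\ell_kZ_k+\sum_{j<n}\bigl(\tau(e_{j+1})-\tau(e_j)\bigr)\sum_{k\notin I_j}\ell_kZ_k .$$
By \eqref{nef}, the first term comes from $X(w)$ and the others are nef. So $Y$ is a relative minimal model.

Let $Y'$ be any relative minimal model. Two such models are isomorphic in codimension one \cite[3.52--3.54]{KM}, so Proposition \ref{proj} applies to $Y'$ with the set $E$. Choose an ample class $A=\sum t_0(e)\ell_eD_e$ on $Y'$ with $t_0$ injective. For large $N$, the class $A+NK_{Y'}$ is relatively ample and its function $t=t_0-N\tau$ is injective. Thus $Y'\simeq\Xh_t$. No $Z_e$ with $e\in E$ is contracted, so $t=\bar t$ on $E$, and $t$ preserves the order of $E$. Hence $\Xh_t$ is the tower of the ordering of $E$ by decreasing $t$. This ordering is neat for large $N$.
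\end{proof}

Theorems \ref{qfact} and \ref{minimal} give parts (i) and (iii) of Theorem \ref{A}, and part (ii) in the symmetric case. Part (ii) follows in general from Proposition \ref{unfold}.

\section{$IH$-small morphisms}

In this section we prove the hook criterion and draw its consequences.

\subsection{The hook criterion}

\begin{lemm}\label{bounds}
In the symmetric case, let $\pih:\Xh\to X(w)$ be a tower and $J$ an ideal.

{\rm(i)} We have $\codim\pih^{-1}(C_J)\le\sum_{k\in K(J)}\hh(k)$.

{\rm(ii)} There is a set $K\subset Q$ such that the image of $Z_K^\circ$ meets $C_J$ and $\codim\pih^{-1}(C_J)\ge\sum_{k\in K}\hh(k)$.
\end{lemm}

\begin{proof}
(i) We claim that $\codim\pit(Z_K)\le\sum_{k\in K}\hh(k)$ for every $K$. By Proposition \ref{key}(i) for $w_1$, the image of $\pit(Z_K)$ in $X(w_1)$ has codimension at most $\sum_{k\in K\cap Q_1}\hh(k)$. Each fiber over this image contains a translate of the analogous subvariety of $\Xh_1$. The claim follows by induction on $n$. We apply it to $K=K(J)$ and use Proposition \ref{key}(ii).

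(ii) For each $j$ choose an ideal $N_j$ of $Q_j$. Let $K_j\subset Q_j$ be the set given by the greedy path of $N_j$ for the element $w_j$. Let $z_j$ be the sequence indexed by $Q_j$ whose entry at $k$ is $1$ if $k\in K_j$, and a representative of $s_k$ otherwise. Let $v_j$ be the product of its entries. By Proposition \ref{key}(ii), $v_jo_j$ is the $T$-fixed point of the cell of $X(w_j)$ indexed by $N_j$, and
$$|Q_j|-|N_j|=\sum_{k\in K_j}\hh(k).$$
Let $U_j\subset U$ be the subgroup of dimension $|N_j|$ acting simply transitively on this cell.

Put $K=\bigcup K_j$, and consider the points $[u_1z_1,\dots,u_nz_n]$ of $Z$, where $u_j\in U_j$ multiplies the first entry of $z_j$. They lie in $Z_K^\circ$. Their images form a constructible subset $\Sigma(N_1,\dots,N_n)$ of $\Xh$, of codimension at least $\sum_{k\in K}\hh(k)$.

These finitely many subsets cover $\Xh$. Indeed, every point of $X(w_1)$ has the form $u_1v_1o_1$ for some $N_1$. By Proposition \ref{tower} the fiber over it is $u_1v_1\Xh_1$, and we continue by induction. Among the subsets $\Sigma$ meeting $\pih^{-1}(C_J)$, take one of largest dimension. Its set $K$ has the required properties.
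\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{unfold} we may assume that we are in the symmetric case. Put $c=\max_k h(k)/\hh(k)$. Let $J$ be an ideal and let $K$ be as in Lemma \ref{bounds}(ii). By Proposition \ref{key}(i),
$$\codim C_J\le\sum_{k\in K}h(k)\le c\sum_{k\in K}\hh(k)\le c\cdot\codim\pih^{-1}(C_J).$$
So $\varrho(\pih)\le c$ by \eqref{rho}. Conversely, given $k$, choose $J$ with $K(J)=\{k\}$. Then $\codim C_J=h(k)$, and $\codim\pih^{-1}(C_J)\le\hh(k)$ by Lemma \ref{bounds}(i). So $\varrho(\pih)\ge h(k)/\hh(k)$.
\end{proof}

Suppose that the piece of $k$ contains a vertex of greatest height among those $\succeq k$. Then it contains a chain of $d(k)$ vertices with least element $k$. Proposition \ref{hookbound}(i), applied to this piece, gives
\begin{equation}\label{hd}
\hh(k)\ge d(k).
\end{equation}
This applies to all $k$ when the peaks are ordered by weakly increasing height.

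\subsection{Dimension of the fibers}

\begin{prop}\label{fibers}
In the symmetric case, let $\pih$ be the tower of a neat ordering, and let $f_J$ be the dimension of its fibers over $C_J$. Then
$$\sum_{k\in K(J)}\bigl(h(k)-\hh(k)\bigr)\ \le\ f_J\ \le\ \sum_{k\in K(J)}\bigl(h(k)-d(k)\bigr).$$
If $\Xh$ is smooth, the second inequality is an equality.
\end{prop}

\begin{proof}
We have $f_J=\codim C_J-\codim\pih^{-1}(C_J)$, so the first inequality is Lemma \ref{bounds}(i). By Lemma \ref{bounds}(ii), Proposition \ref{key}(i) and \eqref{hd}, some path ending at $\la_J$ satisfies
$$\codim\pih^{-1}(C_J)\ge\sum_k\ep_kd(k).$$
For the second inequality it suffices to show that the greedy path minimizes this sum among the paths ending at $\la_J$.

For $k\in Q_j$ we have $d(k)=\tau(e_j)-\hgt\gamma_k$. Therefore
$$\sum_k\ep_kd(k)=\tau(e_n)\sum_k\ep_k-\sum_k\ep_k\hgt\gamma_k-\sum_{j<n}\bigl(\tau(e_{j+1})-\tau(e_j)\bigr)\sum_{k\notin I_j}\ep_k .$$
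By \eqref{tele} we have $\sum\ep_k=(w\la,w\la-\la_J)$ and $\sum\ep_k\gamma_k=\la-w^{-1}\la_J$. So the first two sums do not depend on the path. Write $Q\setminus I_j=[1,a]$, and put $u=s_1\cdots s_a$ and $\eta=\eta([1,a])$. Pairing \eqref{tele} with $u\eta$ gives
$$\sum_{k\le a}\ep_k=(\eta,\la_{J_a})-(u\eta,\la_J).$$
At step $k$ any path removes at most a maximal vertex of colour $\al_k$. By induction on $k$, the ideal $J_k$ of the greedy path is therefore contained in that of any other path. Since $\eta$ is dominant, the greedy path maximizes $(\eta,\la_{J_a})$. This proves the second inequality.

By \eqref{disc}, $Z_k$ has log discrepancy $d(k)$ over $\Xh$. So for $K\ne\emptyset$, the divisor obtained by blowing up $Z_K$ has log discrepancy $\sum_{k\in K}d(k)$. Over a smooth variety, the log discrepancy of a divisor is at least the codimension of its centre. If $\Xh$ is smooth, taking $K=K(J)$ gives $\codim\pih^{-1}(C_J)\le\sum_{k\in K(J)}d(k)$, as required.
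\end{proof}

\subsection{Small resolutions}

We use the theorem of B.~Totaro \cite[Prop.~8.3]{To}: a projective $IH$-small resolution of a normal variety is a relative minimal model.

\begin{proof}[Proof of Theorem \ref{C}]
If (a) holds, every ordering of the peaks by weakly increasing height gives an $IH$-small tower, by \eqref{hd} and Theorem \ref{B}.

Conversely, an $IH$-small resolution contracts no divisor. By Theorem \ref{qfact} it is the tower $\Xh$ of an ordering $e_1,\dots,e_n$ of the peaks. By Proposition \ref{unfold}, $\Xh^\circ$ is also an $IH$-small resolution, hence a relative minimal model. By Theorem \ref{minimal}, its discrepancies are those of a neat ordering. Comparing \eqref{disc} and \eqref{max} for $w^\circ$, we see that $e_j$ has greatest height among the peaks above any $k\in Q_j$.

Now sort the peaks by height, keeping the given order among peaks of equal height. For each $k$, the last peak above $k$ is unchanged. So the pieces and the tower are unchanged, and $\Xh$ is as in (b).

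Finally, apply Proposition \ref{fibers} to $\Xh^\circ$ and to an ideal with $K(J)=\{k\}$. Over a cell of codimension $h(k)$, the fibers have dimension $h(k)-d(k)$. Smallness gives $h(k)>2(h(k)-d(k))$, which is (a).
\end{proof}

\subsection{Minuscule and cominuscule flag varieties}

\begin{proof}[Proof of Theorem \ref{D}]
The minuscule weights of $B_n$ and $C_n$ unfold to minuscule weights of $D_{n+1}$ and $A_{2n-1}$. So Proposition \ref{hookbound}(ii) gives $h(k)\le2d(k)-1$ in every minuscule or cominuscule flag variety. Together with \eqref{hd} and Theorems \ref{A} and \ref{B}, this proves (i). For (ii) it remains to treat odd quadrics and Lagrangian Grassmannians. We use the standard Euclidean form.

For the quadric of dimension $2n-1$, the quiver is a chain. The values of $\tau$, from the bottom, are $2,3,\dots,n,n,n+1,\dots$. So $X(w)$ is its own minimal model unless $l(w)=n$. In that case the pieces are the top vertex and the rest of the chain. Then $h(k)\le\hh(k)+1\le2\hh(k)$.

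For the Lagrangian Grassmannian, $Q$ is the shifted diagram of a strict partition $\mu_1>\dots>\mu_m>0$. Its boxes are the $(i,j)$ with $i\le j<i+\mu_i$, ordered componentwise. The box $(i,j)$ has height $i+j-1$ and root $\gamma=\epsilon_{n+1-i}+\epsilon_{n+1-j}$. Hence
$$\tau(i,j)=i+j+1\quad\text{for }i<j,\qquad\tau(i,i)=2i+2 .$$
Fix a neat ordering. Let $k=(i,j)$, and let $e$ be the greatest vertex of its piece.

If $e$ is off the diagonal, \eqref{max} shows that it has greatest height among the vertices $\succeq k$. So \eqref{hd} applies and $h(k)<2\hh(k)$.

Otherwise $e=(m,m)$, because $e$ is a head. Proposition \ref{hookbound}(i) gives $\hh(k)\ge2m-i-j+1$. For $i\le a\le m$, the last box of row $a$ is $\succeq k$. By \eqref{max} we get $2a+\mu_a\le2m+2$. The shifted hook length of $k$ is $\mu_i+\mu_{j+1}$, where $\mu_{m+1}=0$. Therefore
$$h(k)\le2(m+1-i)+2(m-j)\le2\hh(k).$$
We conclude by Theorem \ref{B}.
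\end{proof}

\subsection{Examples}

\begin{exem}
Take a rooted tree as a simply laced Dynkin diagram, and let $\la$ be the fundamental weight of the root. Let $w$ be the product of all simple reflections, each written before its parent. Then $Q$ is the tree, and $h(k)$ is the number of vertices $\succeq k$. For any ordering of the peaks, the $X(w_j)$ are projective spaces. So $X(w)$ has an $IH$-small resolution if and only if $h(k)<2d(k)$ for all $k$.

If the tree consists of three legs of lengths $a\le b\le c$ issuing from the root, then $X(w)$ is the cone over $\p^a\times\p^b\times\p^c$. The condition reads $a+b\le c$. It holds in types $D_n$ for $n\ge5$, $E_7$ and $E_8$, and fails in types $D_4$ and $E_6$. For the star with $m$ leaves, every relative minimal model has $\varrho=(m+1)/2$.
\end{exem}

\begin{exem}
Join a node $\al_0$ to the second node of $A_4$ and to an end of $A_5$. This gives the diagram $E_{10}$. Let $u$ and $v$ be the Weyl group elements of the open cells of ${\rm Gr}(2,5)$ and $\p^5$, and put $w=uvs_{\al_0}$. Then $X(w)$ is the cone over ${\rm Gr}(2,5)\times\p^5$.

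There are two peaks, of heights $5$ and $6$. The least vertex $k$ has $h(k)=12$, and $h=\hh$ at all other vertices for both orderings. The unique relative minimal model has $\hh(k)=6$, so it is not $IH$-small. The other $\QQ$-factorialization has $\hh(k)=7$, so it is $IH$-small.
\end{exem}

\begin{rema}\label{limit}
The proof of Theorem \ref{B} shows that smallness can be tested on the cells of the elements $s_{\beta_k}w$. This fails for general Schubert varieties. Take the permutation $56781234$ and its Schubert variety in $SL_8/B$. All these cells have codimension one, so the Bott--Samelson resolution is an isomorphism over them. Yet it is not $IH$-small, by the theorem of S.~Billey and G.~Warrington that this resolution is small exactly for the $321$-hexagon-avoiding permutations \cite{BW}.
\end{rema}

\end{document}
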